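\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\EE}{\mathbb E}
\newcommand{\WH}{W_{\mathrm{HS}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\ii}{\mathrm i}

\title{A Krein Bound for Triangle-Free Graphs\\ and the Higman--Sims Phase of Quantum Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, among triangle-free graphons of edge density at least
$11/50$, the Higman--Sims graphon is the unique minimizer of the density of
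every even cycle. For the four-cycle, this answers Razborov's quadrilateral
question at that density. More generally, at every density up to $11/50$,
the even cycle densities of a triangle-free graph are at least those of a
hypothetical strongly regular graph attaining the Krein bound. Equality
holds only for balanced blow-ups of such a graph. The same method
identifies a nonbipartite phase of quantum transport. On an open interval
of scaled times, and for all large orders divisible by $100$, the balanced
blow-up of the Higman--Sims graph is the unique triangle-free maximizer of
the average transition probability. At all sufficiently large scaled times,
the maximizing graphon is bipartite again. The main tool is a spectral
inequality obtained from Schur products. It assumes no regularity and needs
no computer-generated certificate.
\end{abstract}

\section{Introduction}\label{sec:intro}

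A graph of edge density $p$ has four-cycle density at least $p^4$, and it
comes close to this value only if it is quasirandom \cite{CGW}. For
triangle-free graphs, the Cauchy--Schwarz inequality over nonadjacent pairs
raises the bound to $p^4/(1-p)$. Razborov \cite{RazHalves} asked for the
true minimum, in connection with the sparse half conjecture of Erd\H os.
By an eight-vertex flag algebra computation, he improved the elementary
bound for $0.257\le p\le0.366$ and found the exact answer at $p=5/16$, where
the Clebsch graph is extremal. He noted that this seemed to be the only
nontrivial density at which the answer was known.

Even cycles also govern continuous-time quantum walks on dense graphs.
Song \cite{Song} showed that the average transition probability at time
$\tau/n$ has a scaling limit given by the edge density and an alternating
series of even cycle densities. It is proved in \cite{Song} that the
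triangle-free maximizer is complete bipartite for
$0<\tau\le\tau_{\mathrm c}\approx3.79$, and quasirandom bipartite on a short
interval afterward. What happens at later times was left open.

Both questions ask how the absence of triangles constrains the whole
spectrum. For strongly regular graphs, a basic constraint is the Krein
condition \cite{BvM,CGS}. We extend a form of it to all triangle-free graphs
and obtain exact solutions of both problems in new cases.

\subsection{Even cycles at a prescribed density}

We use the standard language of graphons \cite{Lovasz}. We write $t(F,W)$
for homomorphism density and $W_G$ for the step graphon of a graph $G$.
Weakly isomorphic graphons are identified. For real $\sigma\ge4$, put
\[
 K=\sigma^2-\sigma-1,\quad N=(K-1)(\sigma+1),\quad
 k_+=K(K-\sigma),\quad k_-=K(\sigma-2),\quad p_\sigma=\frac KN .
\]
As $\sigma$ increases, $p_\sigma$ decreases from $11/50$ to zero.
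A \emph{Krein graph} with parameter $\sigma$ is a strongly regular graph with
parameters
\[
 \bigl((K-1)^2,\ K(\sigma-2),\ 0,\ (\sigma-1)(\sigma-2)\bigr).
\]
The nonzero eigenvalues of its graphon are $K/N$, $1/N$ and $-\sigma/N$, with
multiplicities $1$, $k_+$ and $k_-$. For $\sigma=4$ there is exactly one such
graph, the Higman--Sims graph on $100$ vertices \cite{BvM,Gewirtz}. We denote
its graphon by $\WH$.

\begin{theorem}\label{thm:cycles}
Let $\sigma\ge4$ be real, and let $W$ be a triangle-free graphon with
$t(K_2,W)\ge p_\sigma$. For every integer $r\ge2$,
\begin{equation}\label{eq:cycles}
 t(C_{2r},W)\ge\frac{K^{2r}+k_++k_-\sigma^{2r}}{N^{2r}} .
\end{equation}
For each $r$, equality holds if and only if $W$ is the graphon of a Krein
graph with parameter $\sigma$. In particular, $\WH$ is the unique minimizer of
every even cycle density among triangle-free graphons of edge density at
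least $11/50$.
\end{theorem}

Thus the minimum four-cycle density at $p=11/50$ is $407/125000$. The case
$r=2$ improves the bound $p^4/(1-p)$ throughout $(0,11/50]$, by
$(1+o(1))p^6$ as $p\to0$. Whether \eqref{eq:cycles} is attained for some
$\sigma>4$ is exactly the existence problem for further Krein graphs.

The closest earlier extension of the Krein condition is also due to Razborov
\cite{RazSRG}. It bounds the smallest common neighborhood of two nonadjacent
vertices in a regular triangle-free graph. In another direction, Cai, Chen
and Zhang \cite{CCZ} recently used flag algebras to show that the
Higman--Sims graph maximizes the normalized least signless Laplacian
eigenvalue of a triangle-free graph, as conjectured in \cite{BCLNV}. The
corresponding bound on the sum of the extreme adjacency eigenvalues is
derived in \cite{Sum}. We do not use these results.

\subsection{Transport beyond the bipartite range}

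For an $n$-vertex graph $G$ with adjacency matrix $A$, let
\[
 F_G(t)=\frac1{n(n-1)}\sum_{u\ne v}\bigl|\exp(-\ii tA)_{uv}\bigr|^2 .
\]
If $G_n\to W$, then, by \cite{Song}, $n^2F_{G_n}(\tau/n)$ converges to
\[
 \Phi_\tau(W)=\tau^2t(K_2,W)
 +2\sum_{r\ge2}\frac{(-1)^{r+1}\tau^{2r}}{(2r)!}\,t(C_{2r},W).
\]
Because the signs alternate, the next result is not a consequence of
Theorem~\ref{thm:cycles}.

\begin{theorem}\label{thm:HS}
There are a nonempty open interval $I\subset(16.9,17)$ and an integer $n_0$
such that the following hold for every $\tau\in I$.
\begin{enumerate}
\item[(i)] The graphon $\WH$ is the unique triangle-free maximizer of
$\Phi_\tau$.
\item[(ii)] If $n\ge n_0$ and $100\mid n$, then the balanced blow-up of the
Higman--Sims graph is, up to isomorphism, the unique maximizer of
$F_G(\tau/n)$ over triangle-free graphs on $n$ vertices.
\end{enumerate}
\end{theorem}

Let $B_q$ be the balanced bipartite graphon with cross weight $q$. By
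\cite[Theorem~6.3]{Song}, for each $\tau>\tau_{\mathrm c}$ the unique
maximizer of $\Phi_\tau$ among bipartite graphons is $B_{q_\tau}$, where
$\tau(2q_\tau-1)=4\sin(\tau q_\tau/2)$. Problem~9.1 of \cite{Song} asks for
the time $\tau_{\mathrm b}\in(\tau_{\mathrm c},\infty]$ at which $B_{q_\tau}$
first ceases to be the unique triangle-free maximizer. This time is finite,
but bipartite optimality eventually returns.

\begin{theorem}\label{thm:large}
We have $\tau_{\mathrm b}<19/4$. For all sufficiently large $\tau$, however,
$B_{q_\tau}$ is the unique triangle-free maximizer of $\Phi_\tau$.
\end{theorem}

We do not determine $\tau_{\mathrm b}$, and neither the length of $I$ nor the
large-time threshold is made explicit.

\subsection{Stability and proof strategy}

Let $\Gamma$ be the matrix of cosines between the rows of the adjacency
matrix. It is positive semidefinite, has entries in $[0,1]$, and vanishes on
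the edges. From the negative eigenspaces we build a matrix $Y$ that equals
the identity for a Krein graph. We then estimate $\sum\Gamma_{xy}Y_{xy}^2$
from both sides. The upper bound uses the Schur product theorem. The lower
bound restricts the spectral embedding to each neighborhood. It is an
averaged form of the classical argument that bounds eigenvalue
multiplicities below by the valency; compare \cite{CGS,Terwilliger}.

The resulting inequality is linear in the spectral measure. We compare it
with each objective by Hermite interpolation, as in the universal optimality
theorem of Cohn and Kumar \cite{CK} and in \cite{Song}. For transport, this
gives optimality at a single time. Integrality of the multiplicities then
gives linear stability, which extends optimality to an interval of times and
to finite graphs.

Section~\ref{sec:measure} introduces the spectral measure, and
Section~\ref{sec:krein} proves the main inequality.
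Theorems~\ref{thm:cycles}, \ref{thm:HS} and~\ref{thm:large} are proved in
Sections~\ref{sec:cycles}, \ref{sec:HS} and~\ref{sec:large}.
Section~\ref{sec:questions} lists open problems. The scalar estimates are
verified in Appendix~\ref{app:scalar}.

\section{From graphons to spectral measures}\label{sec:measure}

Fix $\sigma\ge4$. Let $W$ be a triangle-free graphon of edge density $p$,
with integral operator $T_W$. Let $\lambda_1=\rho$ be the largest eigenvalue
of $NT_W$, and let $\lambda_j$, $j\ge2$, be the others. Put
\[
 P=Np,\qquad \eps=\rho-P,\qquad
 \nu=\sum_{j\ge2}\lambda_j^2\delta_{\lambda_j}
      +N^2\Bigl(p-\int W^2\Bigr)\delta_0 .
\]
The measure $\nu$ is nonnegative and supported on $[-\rho,\rho]$. Also
$P\le\rho\le N/2$; see \cite[Lemma~3.2]{Song}. For a function $\psi$, define
\[
 \cL_W(\psi)=\rho^2\psi(\rho)+\int\psi\,d\nu,\qquad
 \cL_\sigma(\psi)=K^2\psi(K)+k_+\psi(1)+k_-\sigma^2\psi(-\sigma).
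\]
Then $\cL_W(\lambda^{k-2})=N^kt(C_k,W)$ for $k\ge3$, and
\begin{equation}\label{eq:moments}
 \cL_W(1)=NP,\qquad \cL_\sigma(1)=NK,\qquad
 \cL_W(\lambda)=\cL_\sigma(\lambda)=0 .
\end{equation}
The following lemma settles the equality cases.

\begin{lemma}\label{lem:equality}
If $P=\rho=K$ and $\nu$ is supported on $\{1,-\sigma\}$, then $W$ is the
graphon of a Krein graph with parameter $\sigma$.
\end{lemma}

\begin{proof}
There is no atom at zero, so $W$ is $\{0,1\}$-valued. Since $\rho=P$, it is
regular. By \eqref{eq:moments}, the eigenvalues $1$ and $-\sigma$ have
multiplicities $k_+$ and $k_-$. Hence $T_W$ has rank $n=(K-1)^2$.

Let $c$ be the kernel of $T_W^2$, and set
\[
 Z=\frac{Nc-(\sigma-1)(1-W)}{\sigma(\sigma-2)} .
\]
Since $cW=0$ and $c\le p$, we have $ZW=0$ and $Z\le1$. Moreover $Z(x,y)=1$
exactly when $x$ and $y$ have the same neighborhood. Evaluation on each
eigenspace shows that $nZ$ is the kernel of the projection onto the range of
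$T_W$. Thus all row integrals of $Z$ equal $1/n$, and $\int Z^2=1/n$.

The kernel $u=1-(\sigma+1)W+(K-1)Z$ is a positive multiple of the projection
onto the eigenspace of $-\sigma$. By the Schur product theorem,
\[
 0\le\int u^3=-p\sigma^3+\int(1-W)\bigl(1+(K-1)Z\bigr)^3
 =(K-1)^3\int(Z^3-Z^2),
\]
where we used $p(\sigma^3+1)=K+3+3/(K-1)$. Therefore $Z\in\{0,1\}$ almost
everywhere. The points fall into $n$ classes of twins, each of measure $1/n$,
and $Nc=\sigma-1$ between distinct nonadjacent classes. The quotient is a
Krein graph.
\end{proof}

\section{A Krein inequality for triangle-free graphs}\label{sec:krein}

\subsection{The inequality}

Fix $0<s\le1/2$ and $1\le l_0\le2$, and put
\[
 \alpha=\frac{K-1}K,\qquad \beta=\frac1{K(\sigma+1)},\qquad
 b=\frac{\sigma+1}K,\qquad \omega=\frac{s^2}{4(1-s)},\qquad
 \lambda_*=\frac s{2-s}.
\]
Define two affine functions by
\[
 \ell_+(\lambda)=1-s+s(\lambda-1),\qquad
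 \ell_-(\lambda)=\frac{s\sigma-\sigma-b}{\sigma^2}
   +\frac{s\sigma-2b}{\sigma^3}(\lambda+\sigma).
\]
They are the tangents at $1$ and $-\sigma$ of
\begin{equation}\label{eq:f}
 f(\lambda)=\begin{cases}
 \displaystyle \ell_+(\lambda)-(\lambda-1)^2
   \Bigl(\frac s\lambda-\frac\omega{\lambda^2}-\frac1{\sigma^4}\Bigr),
   &\lambda\ge\lambda_*,\\[8pt]
 \displaystyle \beta\bigl(s-(2-s)\lambda\bigr)+\frac{(\lambda-1)^2}{\sigma^4},
   &-l_0<\lambda<\lambda_*,\\[8pt]
 \displaystyle \ell_-(\lambda)+\frac{(\lambda+\sigma)^2}{\sigma^2}
   \Bigl(\frac\omega{\lambda^2}+\frac s{|\lambda|}+\frac{2b+1}{\sigma^2}\Bigr),
   &\lambda<-l_0 .
 \end{cases}
\end{equation}
The only discontinuity is at $-l_0$, where we give $f$ the larger of its
one-sided limits. Finally, put
\[
 \theta=P/K,\qquad \Delta=\rho^2-P^2,\qquad
 \xi=(2\alpha-\alpha^2\theta)\rho^2-(K^2-1),\qquad \xi_-=\max(-\xi,0),
\]
and let $R(P,\rho)=R_1+R_2$, where
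\begin{align*}
 R_1={}&sP-\theta^2-\omega(\theta-1)^2-(1+\omega)\Delta,\\
 R_2={}&-\frac{2\alpha\theta\rho^2}K
  +\frac{(\sigma+1)\theta}{\sigma^2}(\xi-2\alpha\Delta)
  +\frac{\rho^2(\rho-1)}{\sigma^2K(K-1)}\,\xi\\
 &-\frac{(\sigma+1)\theta}{4K(K-1)}
   \bigl(\xi^2+4\alpha\Delta\xi_-+5\alpha^2\rho^3\eps\bigr).
\end{align*}

\begin{theorem}\label{thm:master}
Every triangle-free graphon with $P>1$ satisfies
$\displaystyle\int f\,d\nu\ge R(P,\rho)$.
\end{theorem}

When $P=\rho=K$, the quantities $\Delta$, $\eps$ and $\xi$ vanish, and
\begin{equation}\label{eq:contact}
 R(K,K)=sK-2K+1=k_+f(1)+k_-\sigma^2f(-\sigma).
\end{equation}
So the inequality is tight at the Krein spectrum for every $s$.

It is enough to prove the theorem for finite graphs. Indeed, sampling gives
triangle-free graphs $G_n\to W$. Their edge densities, largest eigenvalues
and cycle densities converge \cite[Chapter~11]{Lovasz}, so their measures
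$\nu$ converge weakly. The inequality passes to the limit because $f$ is
upper semicontinuous and $R$ is continuous.

\subsection{The cosine matrix}

Let $G$ be triangle-free with $n$ vertices, and put $B=(N/n)A$. Delete the
zero rows and columns of $B$, which does not affect $\nu$. Let $\phi_j$ be an
orthonormal eigenbasis with $\phi_1\ge0$. Below, $\circ$ is the entrywise
product, and matrices carry the Hilbert--Schmidt norm and inner product. Set
\[
 \Sigma=NK,\qquad w_x=\sqrt{(B^2)_{xx}/\Sigma},\qquad
 \Gamma_{xy}=\frac{(B^2)_{xy}}{\Sigma w_xw_y}.
\]
Then $\|w\|^2=\theta$ and
\begin{equation}\label{eq:Gamma}
 \Gamma\succeq0,\qquad 0\le\Gamma_{xy}\le\Gamma_{xx}=1,\qquad
 \Gamma\circ B=0,\qquad \Gamma\circ ww\tp=B^2/\Sigma .
\end{equation}

The entries of $w$ are proportional to the square roots of the degrees $d_x$.
By the arithmetic--geometric mean inequality,
$\sum A_{xy}(d_xd_y)^{-1/2}\le n$. Cauchy--Schwarz then gives
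$\sum A_{xy}(d_xd_y)^{1/2}\ge p^2n^3$, that is, $w\tp Bw\ge\theta P$. Write
$\EE h=w\tp h(B)w/\theta$. This is the expectation under a probability
measure on $[-\rho,\rho]$, and
\begin{equation}\label{eq:E}
 \EE\lambda\ge P,\qquad 0\le\EE(\rho^2-\lambda^2)\le\Delta,\qquad
 \EE\bigl[(\rho^2-\lambda^2)^2\bigr]\le\tfrac{32}{27}\rho^3\eps .
\end{equation}
The last bound uses $(\rho-\lambda)(\rho+\lambda)^2\le32\rho^3/27$.

Define
\[
 e(\lambda)=\frac{\sigma+1}{\sigma}|\lambda|\,\mathbf1_{\{\lambda<-l_0\}},
 \qquad y(\lambda)=\lambda+e(\lambda),\qquad E=e(B)\succeq0,
\]
and
\[
 Y=y(B)-(K-1)ww\tp,\qquad \Theta=\langle\Gamma,Y\circ Y\rangle .
\]

\begin{lemma}\label{lem:upper}
Let $\gamma(\lambda)=1-\lambda/\lambda_*$ for $-l_0\le\lambda\le\lambda_*$,
and let $\gamma=0$ elsewhere. Then
\[
 \Theta\le\sum_{j\ge2}U(\lambda_j)-R_1,\qquad
 U=y^2+\omega(y-1+\gamma)^2+s\gamma(y+\beta\lambda^2)-s\lambda .
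\]
\end{lemma}

\begin{proof}
Put $X=Y-\Gamma\circ Y$. By \eqref{eq:Gamma}, we have $\Tr X=0$ and
$\langle X,Y\rangle\ge\|X\|^2$. Since $\Gamma\circ E\succeq0$ and
$\beta=(K-1)/\Sigma$,
\[
 X=y(B)+\beta B^2-(K-1)ww\tp-\Gamma\circ E\preceq y(B)+\beta B^2 .
\]
Let $Y'=Y-\Id+\gamma(B)$. As $\gamma(B)\succeq0$,
\begin{align*}
 \langle X,Y\rangle
 &\ge(1-s)\|X\|^2+s\langle X,Y'\rangle-s\langle X,\gamma(B)\rangle\\
 &\ge-\omega\|Y'\|^2
   -s\sum_j\gamma(\lambda_j)\bigl(y(\lambda_j)+\beta\lambda_j^2\bigr).
\end{align*}
Now $y(\rho)=\rho$, $\gamma(\rho)=0$, $\EE y\ge P$ and
$P-(K-1)\theta=\theta$. Expanding the squares gives
\[
 \|Y\|^2\le\sum_{j\ge2}y(\lambda_j)^2+\Delta+\theta^2,\qquad
 \|Y'\|^2\le\sum_{j\ge2}(y-1+\gamma)(\lambda_j)^2+\Delta+(\theta-1)^2 .
\]
Insert these bounds into $\Theta=\|Y\|^2-\langle X,Y\rangle-s\Tr B$, which
holds because $\Tr B=0$, and use $\rho\ge P$.
\end{proof}

\subsection{Restriction to neighborhoods}

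\begin{lemma}\label{lem:lower}
Let $\zeta(\lambda)=\lambda+\sigma$ for $\lambda<-l_0$, and let
$\zeta(\lambda)=\lambda-1$ otherwise. Then
\[
 \Theta\ge\sum_{j\ge2}V(\lambda_j)+R_2,\qquad
 V=V_0-\frac{\lambda^2\zeta^2}{\sigma^4},\qquad
 V_0=\beta\Bigl((K+1)e^2+\frac{2\lambda^2}{\sigma^2}\,e\,(\sigma+1-e)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $v_x$ be the columns of $E^{1/2}$, and put $g=Bw$. For each vertex $u$,
set
\[
 M_u=\sum_x\frac{B_{ux}}{w_x}v_xv_x\tp,\qquad m_u=\sum_xB_{ux}v_x .
\]
Then
\[
 \sum_u\|M_u\|^2=\Sigma\langle\Gamma,E\circ E\rangle,\qquad
 \sum_u\|m_u\|^2=\Tr B^2E,\qquad \sum_um_u\tp Em_u=\Tr B^2E^2 .
\]
Cauchy--Schwarz gives $m_u\tp M_um_u\ge\|m_u\|^4/g_u$. Apply
$\|M_u\|^2\ge2\langle M_u,Q_u\rangle-\|Q_u\|^2$ with
\[
 Q_u=\alpha g_uE+\frac{\kappa}{g_u}m_um_u\tp,\qquad \kappa=K/\sigma^2<1,
\]
and sum over $u$. We obtain
\begin{align}
 \Sigma\langle\Gamma,E\circ E\rangle\ge{}&
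 \sum_x\Bigl(2\alpha\frac{(B^2w)_x}{w_x}-\alpha^2\|g\|^2\Bigr)(E^2)_{xx}
 \notag\\
 &+(2\kappa-\kappa^2)\sum_u\frac{\|m_u\|^4}{g_u^2}
 -2\alpha\kappa\Tr B^2E^2 .\label{eq:local}
\end{align}
By \eqref{eq:Gamma},
\[
 \Sigma\Theta=\Sigma\langle\Gamma,E\circ E\rangle
 -2(K-1)\Tr B^2E+(K-1)^2\|g\|^2 .
\]
In \eqref{eq:local}, use
$\|m_u\|^4/g_u^2\ge2\alpha\sigma^2\|m_u\|^2-\alpha^2\sigma^4g_u^2$. After
collecting terms, the coefficient of $\|g\|^2$ is negative, and
$\|g\|^2\le\theta\rho^2$. This gives
\begin{equation}\label{eq:collected}
 \Theta\ge\sum_{j\ge2}V_0(\lambda_j)-\frac{2\alpha\theta\rho^2}K
 +\frac1\Sigma\sum_x\xi_x(E^2)_{xx},\qquad
 \xi_x=\xi-2\alpha\Bigl(\rho^2-\frac{(B^2w)_x}{w_x}\Bigr).
\end{equation}

It remains to estimate the last sum, which vanishes for regular graphs of
density $p_\sigma$. We have
$e^2=(\sigma+1)\sigma^{-2}\lambda^2(1-\lambda+\zeta)$, and no triangle passes
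through $x$. Hence
\[
 (E^2)_{xx}=\frac{\sigma+1}{\sigma^2}\Bigl(\Sigma w_x^2
 +\rho^2(\rho-1)\phi_1(x)^2
 +\sum_{j\ge2}\lambda_j^2\zeta(\lambda_j)\phi_j(x)^2\Bigr).
\]
For the terms with $j\ge2$, use
\[
 \frac{\sigma+1}{\sigma^2\Sigma}\,\xi_x\zeta
 \ge-\frac{\zeta^2}{\sigma^4}-\frac{(\sigma+1)^2\xi_x^2}{4\Sigma^2},
 \qquad \sum_{j\ge2}\lambda_j^2\phi_j(x)^2\le\Sigma w_x^2 .
\]
The last term of \eqref{eq:collected} is therefore at least
\begin{multline*}
 \frac{\sigma+1}{\sigma^2}\sum_x\xi_xw_x^2
 +\frac{\rho^2(\rho-1)}{\sigma^2K(K-1)}\sum_x\xi_x\phi_1(x)^2\\
 -\frac{\sigma+1}{4K(K-1)}\sum_x\xi_x^2w_x^2
 -\sum_{j\ge2}\frac{\lambda_j^2\zeta(\lambda_j)^2}{\sigma^4}.
\end{multline*}
The vector $(\xi_xw_x)_x$ equals $\xi w-2\alpha(\rho^2\Id-B^2)w$. Thus
\eqref{eq:E} gives
\[
 \sum_x\xi_xw_x^2\ge\theta(\xi-2\alpha\Delta),\qquad
 \sum_x\xi_x^2w_x^2\le\theta\bigl(\xi^2+4\alpha\Delta\xi_-
 +5\alpha^2\rho^3\eps\bigr).
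\]
Finally, $\sum_x\xi_x\phi_1(x)^2\ge\xi$, because
\[
 \sum_x\phi_1(x)^2\frac{(B^2w)_x}{w_x}
 =\frac12\sum_{x,u}(B^2)_{xu}\Bigl(\phi_1(x)^2\frac{w_u}{w_x}
 +\phi_1(u)^2\frac{w_x}{w_u}\Bigr)\ge\phi_1\tp B^2\phi_1=\rho^2 .
\]
Substitution proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
The two lemmas give $\sum_{j\ge2}(U-V)(\lambda_j)\ge R(P,\rho)$. We check that
$U-V=\lambda^2f$, except at $-l_0$, where $U-V\le\lambda^2f$.

For $\lambda\ge-l_0$ we have $y=\lambda$ and $V_0=0$. If
$\lambda\ge\lambda_*$, use $1-s/\lambda=\ell_+-s(\lambda-1)^2/\lambda$. If
$-l_0\le\lambda\le\lambda_*$, then $\omega(y-1+\gamma)^2=(1-s)\lambda^2$,
and $U$ reduces to $s\beta\gamma\lambda^2$. If $\lambda=-l<-l_0$, then
$y=l/\sigma$ and $e=(\sigma+1)y$, so
\[
 \frac{U-V}{l^2}=\frac sl-\frac{\sigma+b+2by(1-y)}{\sigma^2}
 +(\sigma-l)^2\Bigl(\frac\omega{\sigma^2l^2}+\frac1{\sigma^4}\Bigr).
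\]
This is the third line of \eqref{eq:f}, since
$1/l=(2\sigma-l)/\sigma^2+(\sigma-l)^2/(\sigma^2l)$.
\end{proof}

\section{Proof of the even cycle bound}\label{sec:cycles}

\subsection{Interpolation}

Square brackets denote divided differences. Recall that $\chi[x_1,x_2,x_3]$
is a weighted average of $\chi''/2$ over the interval spanned by the nodes.
A function $\psi$ with tangent $\ell_-$ at $-\sigma$ has tangent $\ell_+$ at
$1$ if and only if $\sigma^2\psi[-\sigma,-\sigma,1]=d_1$ and
$\sigma^2\psi[-\sigma,1,1]=d_2$, where
\[
 d_1=\frac\sigma{\sigma+1}-s+\beta\Bigl(3+\frac2\sigma\Bigr),\qquad
 d_2=s\sigma-\frac\sigma{\sigma+1}-\beta .
\]
Given a smooth function $\chi$, put
$\Omega(\lambda)=\chi[-\sigma,-\sigma,\lambda]$ and suppose that
$\Omega(1)>0$. Let $q=\chi[-\sigma,1,1]/\Omega(1)$. If $s$ solves
$d_2=qd_1$, then
\begin{equation}\label{eq:psi}
 \psi(\lambda)=\ell_-(\lambda)+c\,(\lambda+\sigma)^2\Omega(\lambda),\qquad
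 c=\frac{d_1}{\sigma^2\Omega(1)}>0,
\end{equation}
has both tangents, and $\psi-c\chi$ is affine. Write
$H(\lambda)=\lambda^2\psi(\lambda)$. By \eqref{eq:contact},
\begin{equation}\label{eq:value}
 \cL_\sigma(\psi)=H(K)+R(K,K).
\end{equation}

The next two lemmas are proved in Appendix~\ref{app:scalar}.

\begin{lemma}\label{lem:positive}
If $1/(\sigma+1)\le s\le0.35$, then $\ell_+-f\ge c_0(\lambda-1)^2$ on
$[0,\sigma^2]$ for some $c_0>0$.
\end{lemma}

\begin{lemma}\label{lem:quadratic}
Let $1/(\sigma+1)\le s\le0.34$ and $l_0=1$, and put
$Q=\ell_-+d_1(\lambda+\sigma)^2/\sigma^2$. Then $Q>f$ on
$(-\infty,0]\setminus\{-\sigma\}$, and $Q(K)\ge0.38\sigma^2$. Moreover,
\[
 R(K,K+\eps)\ge R(K,K)-\tfrac23K\sigma^2\eps\qquad(0\le\eps\le1).
\]
\end{lemma}

\subsection{Even powers}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Multiplying $W$ by a constant below one strictly decreases its even cycle
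densities. We may therefore assume $P=K$.

Take $\chi=\lambda^{2j}$ with $j=r-1$. The divided differences
$\chi[-\sigma,1,1]$ and $\Omega(1)$ average $\chi''/2$ over $[-\sigma,1]$
with weights proportional to $\lambda+\sigma$ and $1-\lambda$. Reflection in
the midpoint of this interval shows that $0<q\le1$. Hence $\Omega'(1)\le0$.
Also $\Omega$ is convex, since $\chi^{(4)}\ge0$. With $u=K/\sigma\ge2$,
\[
 \Omega(K)=\sigma^{2j-2}\frac{u^{2j}+2ju+2j-1}{(u+1)^2}
 \ge(2j-1)\sigma^{2j-2}=\Omega(0),
\]
because $u^{2j-2}\ge3j-2\ge2j-1+(2j-2)/u$. Consequently,
\begin{equation}\label{eq:Omega}
 \Omega(\lambda)\ge\Omega(1)\quad(\lambda\le1),\qquad
 \Omega(\rho)\ge\Omega(K)\ge\Omega(1).
\end{equation}

At $s=1/(\sigma+1)$ we have $d_2<0<d_1$. At $s=0.34$ we have
$d_2-d_1\ge0.1-4.5\beta>0$. Choose $s$ between these values with $d_2=qd_1$,
take $l_0=1$, and define the convex function $\psi$ by \eqref{eq:psi}. The
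functionals $\cL_W$ and $\cL_\sigma$ agree on affine functions. Thus
\eqref{eq:cycles} is equivalent to $\cL_W(\psi)\ge\cL_\sigma(\psi)$.

Suppose that $\eps\ge1$. Since $\psi-\ell_-\ge0$, \eqref{eq:Omega} gives
\begin{align*}
 \frac{\cL_W(\psi)-\cL_\sigma(\psi)}{c\,\Omega(1)}
 &\ge\rho^2(\rho+\sigma)^2-K^2(K+\sigma)^2-k_+(\sigma+1)^2\\
 &\ge2K(K+\sigma)(2K+\sigma)-K(K-\sigma)(\sigma+1)^2>0,
\end{align*}
where we used $(\sigma+1)^2\le2(K+\sigma)$.

Suppose now that $\eps\le1$, so that $\rho\le\sigma^2$. We have
$\psi\ge\ell_+$ by convexity, and $\psi\ge Q$ on $(-\infty,0]$ and at $K$ by
\eqref{eq:Omega}. Lemmas~\ref{lem:positive} and~\ref{lem:quadratic} show that
$\psi\ge f$ on $[-\rho,\rho]$, with equality only at $1$ and $-\sigma$.
Convexity also gives $\psi'(K)\ge(\psi(K)-1)/K$, whence
\[
 H(\rho)-H(K)\ge K\bigl(3\psi(K)-1\bigr)\eps\ge K\sigma^2\eps .
\]
By Theorem~\ref{thm:master}, \eqref{eq:value} and
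Lemma~\ref{lem:quadratic},
\[
 \cL_W(\psi)-\cL_\sigma(\psi)\ge\tfrac13K\sigma^2\eps+\int(\psi-f)\,d\nu\ge0 .
\]
In the case of equality, Lemma~\ref{lem:equality} applies. Conversely, the
spectrum of a Krein graph gives equality in \eqref{eq:cycles}.
\end{proof}

\section{The Higman--Sims phase}\label{sec:HS}

In this section $\sigma=4$, so $K=11$, $N=50$, $k_+=77$ and $k_-=22$. With
$z=\tau/50$, the series for $\Phi_\tau$ becomes
\[
 \Phi_\tau(W)=z^2\cL_W(S_z),\qquad
 S_z(\lambda)=\frac{2(1-\cos z\lambda)}{z^2\lambda^2},\qquad S_z(0)=1 .
\]

\subsection{Optimality at one time}

The edge density is now free. Two further scalar lemmas, proved in
Appendix~\ref{app:scalar}, hold for every $z\in[0.338,0.34]$.

\begin{lemma}\label{lem:localization}
We have $\cL_4(S_z)>408.8$. If $W$ is triangle-free and
$\cL_W(S_z)\ge408.7$, then
\begin{equation}\label{eq:region}
 9.5\le P\le\rho\le14.5,\qquad \eps\le0.35,
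\end{equation}
and $\nu$ is supported on $[-10,14.5]$.
\end{lemma}

\begin{lemma}\label{lem:transport}
For $\chi=12(1-S_z)/z^2$, the solution $s$ of $d_2=qd_1$ lies in
$[0.349,0.35]$. Take $l_0=8/7$ and define $\psi$ by \eqref{eq:psi}. For some
$c_0>0$,
\[
 \psi-f\ge c_0(\lambda-1)^2(\lambda+4)^2\qquad\text{on }[-10,14.5].
\]
The function $P\mapsto R(P,P)$ has derivative $78/11+s$ at $P=11$, and in the
region \eqref{eq:region},
\[
 H(\rho)+R(P,\rho)\ge\cL_4(\psi)
 +\bigl(H'(11)+\tfrac{78}{11}+s\bigr)(P-11)+3(P-11)^2+\eps .
\]
\end{lemma}

We choose the time so that the linear term cancels. Differentiating the
Krein spectrum with respect to $\sigma$ suggests the functional
\[
 \cD(h)=-2.9h'(11)+115h(1)-69.3h'(1)+25h(-4)+57.2h'(-4),
\]
whose coefficients are exact. It satisfies $\cD(\lambda^2)=-145$ and
$\cD(\lambda^3)=0$. The value of $\cD(1-\cos z\lambda)$ is $-0.0253\ldots$ at
$z=0.338$ and $0.0325\ldots$ at $z=0.34$. Fix a zero $z_*$ between these
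points, and put
\[
 \tau_*=50z_*\in(16.9,17),\qquad D(W)=\Phi_{\tau_*}(\WH)-\Phi_{\tau_*}(W).
\]

\begin{proposition}\label{prop:onetime}
There is $c_1>0$ such that every triangle-free graphon $W$ satisfies
\begin{equation}\label{eq:deficit}
 D(W)\ge c_1\Bigl((P-11)^2+\eps+\int(\lambda-1)^2(\lambda+4)^2\,d\nu\Bigr).
\end{equation}
In particular, $D(W)>0$ unless $W=\WH$.
\end{proposition}

\begin{proof}
The bracket in \eqref{eq:deficit} is bounded, so we may assume
$\cL_W(S_{z_*})\ge408.7$. Take $\psi$ from Lemma~\ref{lem:transport} with
$z=z_*$, and write
\begin{equation}\label{eq:affine}
 \psi=a_0+a_1\lambda-a_2S_z,\qquad a_2=12c/z^2>0 .
\end{equation}
The choice of $z_*$ gives $\cD(H)=-145a_0$. The two tangency conditions give
\[
 H(1)=1-s,\qquad H(-4)=4s-\tfrac{49}{11},\qquad H'(1)=H'(-4)=2-s,
\]
and hence $\cD(H)=-2.9\,(H'(11)+78/11+s)$. Therefore
$H'(11)+78/11+s=50a_0$. By \eqref{eq:moments} and
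Lemma~\ref{lem:transport},
\begin{align}
 \frac{a_2}{z_*^2}D(W)&=\cL_W(\psi)-\cL_4(\psi)-50a_0(P-11)\notag\\
 &\ge3(P-11)^2+\eps+\Bigl(\int\psi\,d\nu-R(P,\rho)\Bigr).\label{eq:slack}
\end{align}
By Theorem~\ref{thm:master}, the last bracket is at least
$\int(\psi-f)\,d\nu$. This proves \eqref{eq:deficit}. The final assertion
follows from Lemma~\ref{lem:equality} and the uniqueness of the Higman--Sims
graph.
\end{proof}

\subsection{Linear stability and exact finite maximizers}

\begin{proposition}\label{prop:linear}
There is $C>0$ such that, for every triangle-free graphon $W$ and every
$h\in C^2[-25,25]$,
\[
 |\cL_W(h)-\cL_4(h)|\le C\|h\|_{C^2}D(W).
\]
\end{proposition}

\begin{proof}
Since $\cL_W$ is uniformly bounded, we may assume that $D=D(W)$ is small. Let
$J_+$ and $J_-$ index the eigenvalues within $1/2$ of $1$ and of $-4$. These
sets have bounded size. By \eqref{eq:deficit}, the sums
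$\sum_{J_+}(\lambda_j-1)^2$ and $\sum_{J_-}(\lambda_j+4)^2$ are $O(D)$. So are
the remaining mass of $\nu$, the gap $\eps$, and $(\rho-11)^2$. The two
equations \eqref{eq:moments} for $\cL_W$ now show that $|J_+|\to77$ and
$|J_-|\to22$ as $D\to0$. Being integers, they equal these values for small
$D$.

Put $x_0=\rho-11$, $x_1=\sum_{J_+}(\lambda_j-1)$ and
$x_2=\sum_{J_-}(\lambda_j+4)$. For $\tilde h=\lambda^2h$, Taylor's formula
gives
\begin{equation}\label{eq:taylor}
 \cL_W(h)-\cL_4(h)=\tilde h'(11)x_0+\tilde h'(1)x_1+\tilde h'(-4)x_2
 +O(\|h\|_{C^2}D).
\end{equation}
Taking $h=1$ and $h=\lambda$, we find
\[
 22x_0+2x_1-8x_2=50x_0+O(D),\qquad 121x_0+x_1+16x_2=O(D).
\]
Thus $x_1=-13x_0+O(D)$ and $x_2=-\frac{27}4x_0+O(D)$. The last bracket in
\eqref{eq:slack} is nonnegative, so it is also $O(D)$. Expanding it in the
same way yields
\[
 (2-s)(x_1+x_2)-\bigl(\tfrac{78}{11}+s\bigr)x_0=O(D).
\]
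After substituting for $x_1$ and $x_2$, the coefficient of $x_0$ is strictly
negative. Hence $x_0,x_1,x_2=O(D)$, and \eqref{eq:taylor} completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HS}]
Apply Proposition~\ref{prop:linear} to $h=z^2S_z-z_*^2S_{z_*}$. For all
$\tau$ in a small open interval $I$ around $\tau_*$, it gives
\begin{equation}\label{eq:half}
 \Phi_\tau(\WH)-\Phi_\tau(W)\ge\tfrac12D(W).
\end{equation}
This proves (i).

For (ii), let $\mathcal U=\exp(-\ii\tau A/n)$. As in
\cite[Section~2]{Song}, unitarity gives
$\|\mathcal U-\Id\|^2=\Phi_\tau(W_G)$. Therefore
\[
 n(n-1)F_G(\tau/n)=\Phi_\tau(W_G)-\sum_u|\mathcal U_{uu}-1|^2
 \le\Phi_\tau(W_G)-\frac1n|\Tr(\mathcal U-\Id)|^2 .
\]
Equality holds for the balanced blow-up $G_0$ of the Higman--Sims graph,
which is vertex-transitive. Since $\Tr A=0$,
\[
 \Tr(\mathcal U-\Id)=\cL_{W_G}(h),\qquad
 h(\lambda)=\frac{\exp(-\ii z\lambda)-1+\ii z\lambda}{\lambda^2}.
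\]
Apply Proposition~\ref{prop:linear} to the real and imaginary parts of $h$.
Together with \eqref{eq:half}, it gives
\[
 n(n-1)\bigl(F_{G_0}(\tau/n)-F_G(\tau/n)\bigr)
 \ge\Bigl(\frac12-\frac{C'}n\Bigr)D(W_G),
\]
with $C'$ independent of $n$, $G$ and $\tau\in I$. For $n>2C'$, every
maximizer therefore has graphon $\WH$. Its classes of twins have size
$n/100$, and it is isomorphic to $G_0$.
\end{proof}

\section{The global maximizer at large times}\label{sec:large}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The pentagon was proposed as a competitor in \cite[Section~9]{Song}. Its
graphon has the simple eigenvalue $2/5$ and the double eigenvalues
$(-1\pm\sqrt5)/10$. At $\tau=19/4$ this gives
$\Phi_\tau(W_{C_5})=7.1818\ldots$. With $u=\tau q/2\in[0,19/8]$, we have
$\Phi_\tau(B_q)=\tau u-2u^2+4(1-\cos u)$. This function is concave. At
$u=2.067$ its value is $7.1776\ldots$ and its derivative has modulus below
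$10^{-3}$, so its maximum is below $7.18$. Continuity gives
$\tau_{\mathrm b}<19/4$.

Now let $\tau\to\infty$, and let $W$ be a maximizer; one exists by
\cite[Corollary~3.6]{Song}. In this proof $\lambda_j$ and $\rho$ denote the
unscaled eigenvalues of $T_W$, and $-\rho'$ is the least one. We have
\[
 \frac{\Phi_\tau(W)}{\tau^2}=p-\sum_jh(\lambda_j),\qquad
 h(\lambda)=\lambda^2-\frac{2(1-\cos\tau\lambda)}{\tau^2}.
\]
The function $h$ is even, and on $[0,1/2]$ it is strictly increasing and
$2$-Lipschitz. Also $h(\lambda)\ge c\min(\lambda^2,\tau^2\lambda^4)$ for an
absolute constant $c>0$.

Comparison with $B_{1/2}$ gives $\sum h(\lambda_j)\le p-1/8$. In particular,
$\rho\ge p\ge1/8$. Let $\sum'$ run over the eigenvalues with
$|\lambda_j|\ge\tau^{-1/2}$. For these,
$h(\lambda_j)\ge(1-4/\tau)\lambda_j^2$. Triangle-freeness and
$\sum\lambda_j^2\le1/2$ give $\sum'\lambda_j^3=o(1)$ and $\rho'\ge2\rho^3$.
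Hence
\[
 \rho^2+\frac{\rho^3}{\rho'}-o(1)\le{\sum}'\lambda_j^2
 \le\rho-\frac18+o(1)=2\rho^2-2\Bigl(\rho-\frac14\Bigr)^2+o(1).
\]
Since $\rho'\le\rho$, both $\rho$ and $\rho'$ tend to $1/4$, and all other
eigenvalues tend to zero uniformly. Let $\eta$ be the sum of the fourth
powers of these other eigenvalues. Their contribution to $\sum h(\lambda_j)$
is at least $M\eta$, where $M\to\infty$.

Let $\phi\ge0$ and $\phi'$ be unit eigenfunctions for $\rho$ and $-\rho'$.
Partition $[0,1]$ into $\{\phi'\ge0\}$ and $\{\phi'<0\}$. Let $J$ be the set
of pairs in a common part at which $W>0$. The kernel of $T_W^2$ vanishes
almost everywhere on $J$, and $\phi'(x)\phi'(y)\ge0$ there. Subtracting the
two leading terms of that kernel shows that
\[
 \rho^4\int_J\phi(x)^2\phi(y)^2\le\eta .
\]
Changing the sign of $\phi$ on one part gives a test function for $-\rho'$,
and so
\[
 \rho-\rho'\le2\int_J\phi(x)\phi(y).
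\]
For large $\tau$, the spectral gap exceeds $1/5$, which gives
$\|\phi-1\|_2^2\le10(\rho-p)$. Thus $\{\phi<1/2\}$ has measure at most
$40(\rho-p)$, and the pairs with $\phi(x)\phi(y)<1/160$ have measure at most
$80(\rho-p)$. Splitting the last integral at $1/160$, we obtain
\[
 \rho-\rho'\le(\rho-p)+320\rho^{-4}\eta .
\]
So $\rho'\ge p-C\eta$ for an absolute constant $C$, and
\[
 0\le\frac{\Phi_\tau(W)-\Phi_\tau(B_{2p})}{\tau^2}
 \le h(p)-h(\rho)+(2C-M)\eta .
\]
Once $M>2C$, this forces $\eta=0$ and $\rho=p$. Then $\phi=1$ and $J$ is
null, so $W$ is bipartite. By \cite[Theorem~6.3]{Song}, $W=B_{q_\tau}$.
\end{proof}

\section{Further extremal questions}\label{sec:questions}

The formulas defining Krein graphs also describe the Clebsch graph, at
$\sigma=3$, and the pentagon, at $\sigma=(3+\sqrt5)/2$. Our comparison does
not reach these values, because the function $f$ is then too large near
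$\lambda=-1$. Razborov's theorem \cite{RazHalves} gives the case $\sigma=3$,
$r=2$ of the following question.

\begin{problem}
Does \eqref{eq:cycles} hold for all $r\ge2$ and all $\sigma\ge(3+\sqrt5)/2$?
\end{problem}

By Theorem~\ref{thm:large}, nonbipartite maximizers of $\Phi_\tau$ occur only
in a bounded range of times. It remains to describe that range.

\begin{problem}
Is $\tau_{\mathrm b}$ the first time at which the pentagon ties with
$B_{q_\tau}$? Are the pentagon and the Clebsch graph maximizers on intervals
of times? What is the full set of times at which $\WH$ is a maximizer?
\end{problem}

\appendix
\section{Proofs of the scalar estimates}\label{app:scalar}

\subsection{Estimates for even cycles}

For $\sigma\ge4$ we have $K\ge11$, $b\le5/11$ and $\beta\le1/55$.

\begin{proof}[Proof of Lemma~\ref{lem:positive}]
On $[0,\lambda_*]$ we have $f\le\beta s+\sigma^{-4}<0.3\le\ell_+$. On
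$[\lambda_*,1]$,
\[
 s/\lambda-\omega/\lambda^2\ge s-\omega/\lambda_*\ge s/4>\sigma^{-4}.
\]
On $[1,\sigma^2]$ the same quantity is at least
$3s/(4\sigma^2)>\sigma^{-4}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quadratic}]
We have $\omega\le0.044$ and $s\sigma-2b\ge-0.11$. Since
$\beta(3+2/\sigma)\ge2b/\sigma^2$, also $d_1\ge0.46+2b/\sigma^2$. The third
expression in \eqref{eq:f} is therefore below $Q$ for $\lambda\le-1$,
$\lambda\ne-\sigma$, because $\omega+s+\sigma^{-2}<0.45$.

On $[-1,0]$, the second expression is at most $2\beta+4\sigma^{-4}<0.053$.
The function $Q$ is increasing there. Using $d_1\ge\sigma/(\sigma+1)-s$,
\[
 Q(-1)\ge\frac{\sigma-3}{\sigma+1}-s\frac{\sigma^2-4\sigma+2}{\sigma^2}
 -\frac{b(3\sigma-2)}{\sigma^3}
 \ge(1-s)\frac{\sigma-3}{\sigma+1}-0.072\ge0.06 .
\]
Next, $\ell_-(K)\ge-0.31$, so
$Q(K)\ge0.46(\sigma^2-2)-0.31\ge0.38\sigma^2$.

Finally, let $P=K$ and $\eps\le1$. Then $\xi=(1-K^{-2})\Delta\ge0$,
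$\Delta\le2.1K\eps$ and $\rho^3\le1.3K^3$. Relative to $\eps=0$, the term
$R_1$ decreases by at most $2.2K\eps$. The first three terms of $R_2$ together
increase by at least
\[
 \Bigl(\frac{11}{16}\cdot\frac{120}{121}-\frac2{11}-\frac5{16}\Bigr)\Delta\ge0 .
\]
The last term of $R_2$ has modulus at most
$(\sigma+1)(1.22+1.63(K-1))\eps\le1.63(\sigma+1)K\eps$. The claim follows from
$2.2+1.63(\sigma+1)\le2\sigma^2/3$.
\end{proof}

\subsection{Estimates for transport}

Throughout, $0.338\le z\le0.34$. The function $S_z(\lambda)$ is decreasing in
$z|\lambda|$ on $[0,2\pi]$.

\begin{proof}[Proof of Lemma~\ref{lem:localization}]
Direct evaluation gives $\cL_4(S_z)\ge\cL_4(S_{0.34})=408.83\ldots$. We first
show that
\begin{equation}\label{eq:line}
 S_z(\lambda)\le1.08+0.054\lambda\qquad(\lambda\ge-17.5).
\end{equation}
This is clear for $\lambda\ge0$, so let $\lambda=-l$. For $l\le6.5$,
\[
 S_z(l)+0.054\,l\le1+0.054\,l-0.00952\,l^2+0.0000363\,l^4 .
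\]
The right side is concave there. Its maximum lies in $[3,3.1]$ and is below
$1.0794$. For $6.5\le l\le7.2$ we have $S_z(l)\le0.67$. For
$7.2\le l\le17.5$, use $l^2S_z(l)\le35.02\le l^2(1.08-0.054\,l)$.

The bound $l^2S_z(l)\le35.02$ and \eqref{eq:line} also give
$S_z\le1.08+0.04\lambda$ on $[-25,25]$. By \eqref{eq:moments},
\[
 \cL_W(S_z)\le54\rho-1.08\rho^2-0.04\rho^3+\rho^2S_z(\rho).
\]
The right side is decreasing for $\rho\ge17.5$ and is below $402$ at $17.5$.
Hence $\rho<17.5$.

Put $\Lambda(u)=54u-1.08u^2-0.054u^3+17.51(1-\cos0.338u)$. Then
\eqref{eq:moments} gives
\[
 408.7\le\Lambda(\rho)-54\eps-\int(1.08+0.054\lambda-S_z)\,d\nu ,
\]
and the integrand is nonnegative by \eqref{eq:line}. The function
$\Lambda(u)-54u$ is decreasing, so $\Lambda(P)\ge408.7$ as well. We have
$\Lambda''(u)\le-0.324u$ and
\[
 \Lambda(9.5)<405,\qquad \Lambda(14.5)<406,\qquad
 \Lambda(12)=427.36\ldots,\qquad 0<\Lambda'(12)<0.07 .
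\]
Thus $P,\rho\in[9.5,14.5]$ and $\Lambda\le427.4$. It follows that both $54\eps$
and the integral are at most $18.7$. An eigenvalue $-l$ with $10\le l\le14.5$
would contribute at least $54-35.02>18.7$ to the integral.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transport}]
We have
\[
 \chi=\lambda^2-\frac{z^2\lambda^4}{30}+\frac{z^4\lambda^6}{1680}
 -\frac{z^6\lambda^8}{151200}+\cdots,\qquad
 \frac{\chi''(\lambda)}2=12\int_0^1v^2(1-v)\cos(vz\lambda)\,dv .
\]
The Taylor bounds for the cosine show that successive truncations of this
series give alternating upper and lower bounds for every second divided
difference. They yield
\[
 0.850\le\Omega(1)\le0.853,\qquad 0.958\le\chi[-4,1,1]\le0.960 .
\]
Here $d_1=19/22-s$ and $d_2=4s-9/11$. Hence $1.123\le q\le1.130$,
$0.349\le s\le0.35$, $\omega\le0.0472$ and $0.602\le16c\le0.606$.

\emph{Comparison with $f$.} The function $\chi$ is convex on $[0,6.5]$. On
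$[6.5,14.5]$ it exceeds $35$, while its tangent at $1$ is at most $28$. So
$\psi\ge\ell_+$ on $[0,14.5]$, and Lemma~\ref{lem:positive} applies.

For $\lambda=-l\le0$ we have
\begin{equation}\label{eq:Omega-low}
 \Omega(-l)\ge1-\frac{0.1156}{30}(l^2+8l+48).
\end{equation}
For $l\le8/7$, the second expression in \eqref{eq:f} is at most $0.059$,
whereas
\[
 \psi(-l)\ge-0.170+0.0376\cdot0.774\cdot(20/7)^2>0.067 .
\]
For $8/7\le l\le10$ it suffices to prove
\begin{equation}\label{eq:need}
 \frac{0.0472}{l^2}+\frac{0.35}l+\frac{21}{176}<0.602\,\Omega(-l).
\end{equation}
On $[8/7,8]$ use \eqref{eq:Omega-low}. The left side is convex and the
resulting right side is concave. At the endpoints they satisfy $0.462<0.466$
and $0.164<0.193$.

On $[8,10]$ the left side is below $0.164$. The function $\chi''$ decreases on
$[0,10]$, since, with $u=z\lambda\in(0,3.4]$,
\[
 \frac{\chi'''(\lambda)}{2z}\le-u\Bigl(\frac25-\frac{u^2}{28}
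 +\frac{u^4}{900}-\frac{u^6}{55440}\Bigr)<0 .
\]
So $\Omega(-l)$ is least at $l=10$ and $z=0.34$. There it is at least
\[
 1-\frac{228z^2}{30}+\frac{26640z^4}{1680}-\frac{2754112z^6}{151200}>0.305 .
\]
This proves \eqref{eq:need}, and the asserted lower bound on $\psi-f$ follows.

\emph{Dependence on $\eps$.} In the notation of \eqref{eq:affine}, tangency at
$1$ gives
\[
 a_2\ge3.9,\qquad a_1=s-c\chi'(1)\ge0.273,\qquad
 a_0-a_2=1-2s+c\bigl(\chi'(1)-\chi(1)\bigr)\ge0.3 .
\]
Also $H=a_0\lambda^2+a_1\lambda^3-2a_2(1-\cos z\lambda)/z^2$, and
$1-\cos z\lambda$ decreases on $[9.5,14.5]$. On this interval, therefore,
\begin{equation}\label{eq:H}
 H''\ge15.5,\qquad H(\rho)-H(P)\ge4.2\Delta+0.819P\rho\eps .
\end{equation}
Write $\xi=\xi_1+\mu\Delta$, where $\xi_1=220\theta^2-100\theta^3-120$ and
$\mu=2\alpha-\alpha^2\theta>0$. In the region \eqref{eq:region},
\[
 -21\le\xi_1\le34,\qquad \theta\mu\le1,\qquad \mu\Delta\le11.3,
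\]
and $\xi_1$ has the sign of $\theta-1$. Treating the two signs separately
gives $\theta(\xi^2-\xi_1^2+4\alpha\Delta\xi_-)\le88\Delta$. Estimating $R_1$
and the terms of $R_2$ in order, we obtain
\[
 R(P,P)-R(P,\rho)\le(1.05+0.22+0.45+0.26+1)\Delta+0.9P\rho\eps .
\]
Since $\Delta=(P+\rho)\eps$ and $\rho\le14.5$, this and \eqref{eq:H} imply
\[
 H(\rho)+R(P,\rho)\ge H(P)+R(P,P)+\eps .
\]

\emph{Dependence on $P$.} Put $u=\theta-1\in[-0.137,0.319]$. Then
$\xi_1=140u-80u^2-100u^3$, so $|\xi_1|\le150|u|$. Moreover,
\[
 R(P,P)=11s\theta-\theta^2-\omega u^2-20\theta^3
 +\Bigl(\frac{5\theta}{16}+\frac{P^2(P-1)}{1760}\Bigr)\xi_1
 -\frac{\theta\xi_1^2}{88}.
\]
Its derivative in $u$ at zero is $78+11s$. The bracket is increasing in $P$
and equals one at $P=11$, so its product with $\xi_1$ is at least $\xi_1$.
Consequently,
\[
 R(P,P)\ge R(11,11)+(78+11s)u-520u^2 .
\]
Finally, $520u^2\le4.3(P-11)^2$. The bound on $H''$ in \eqref{eq:H} and
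\eqref{eq:value} complete the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCLNV} J.~Balogh, F.~C. Clemen, B.~Lidick\'y, S.~Norin and J.~Volec,
The spectrum of triangle-free graphs, \emph{SIAM J. Discrete Math.} 37 (2023),
1173--1179.

\bibitem{BvM} A.~E. Brouwer and H.~Van Maldeghem, \emph{Strongly Regular
Graphs}, Cambridge University Press, 2022.

\bibitem{CCZ} D.~Cai, Z.~Chen and X.-D. Zhang, A sharp bound for the least
signless Laplacian eigenvalue of triangle-free graphs, arXiv:2610.14503
(2026).

\bibitem{CGS} P.~J. Cameron, J.-M. Goethals and J.~J. Seidel, Strongly regular
graphs having strongly regular subconstituents, \emph{J. Algebra} 55 (1978),
257--280.

\bibitem{CGW} F.~R.~K. Chung, R.~L. Graham and R.~M. Wilson, Quasi-random
graphs, \emph{Combinatorica} 9 (1989), 345--362.

\bibitem{CK} H.~Cohn and A.~Kumar, Universally optimal distribution of points
on spheres, \emph{J. Amer. Math. Soc.} 20 (2007), 99--148.

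\bibitem{Gewirtz} A.~Gewirtz, Graphs with maximal even girth, \emph{Canad. J.
Math.} 21 (1969), 915--934.

\bibitem{Lovasz} L.~Lov\'asz, \emph{Large Networks and Graph Limits}, American
Mathematical Society, 2012.

\bibitem{RazSRG} A.~Razborov, An extremal problem motivated by triangle-free
strongly regular graphs, arXiv:2006.01937 (2020).

\bibitem{RazHalves} A.~Razborov, More about sparse halves in triangle-free
graphs, arXiv:2104.09406 (2021).

\bibitem{Song} X.~Song, A sharp spectral Mantel theorem for quantum transport,
arXiv:2608.27235 (2026).

\bibitem{Terwilliger} P.~Terwilliger, Eigenvalue multiplicities of highly
symmetric graphs, \emph{Discrete Math.} 41 (1982), 295--302.

\bibitem{Sum} The sum of the largest and smallest adjacency eigenvalues of
triangle-free graphs, preprint, arXiv:2612.23976 (2026).

\end{thebibliography}

\end{document}
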